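\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{\sl Theorem}[section]
\newtheorem{proposition}[theorem]{\sl Proposition}
\newtheorem{lemma}[theorem]{\sl Lemma}
\newtheorem{corollary}[theorem]{\sl Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\sl Remark}
\numberwithin{equation}{section}

\newcommand\cO{\mathcal O}
\newcommand\cA{\mathcal A}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cR{\mathcal R}
\newcommand\cV{\mathcal V}
\newcommand\cX{\mathcal X}
\newcommand\fX{\mathfrak X}
\newcommand\fm{\mathfrak m}
\newcommand\bP{\mathbb P}
\newcommand\bF{\mathbb F}
\newcommand\bQ{\mathbb Q}
\newcommand\bZ{\mathbb Z}
\newcommand\Hc{\mathsf H}
\newcommand\Kb{{\bar K}}
\newcommand\an{{\rm an}}
\newcommand\ev{{\rm ev}}
\newcommand\spe{{\rm sp}}
\newcommand\rR{{\rm R}}
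\newcommand\Spec{\operatorname{Spec}}
\newcommand\Spa{\operatorname{Spa}}
\newcommand\Hom{\operatorname{Hom}}
\let\eps\varepsilon
\let\nit\noindent

\title{Vanishing theorems for nef line bundles on liftable varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

The subject of this article is the Kawamata--Viehweg vanishing theorem
over an algebraically closed field $k$ of characteristic $p>0$. Consider
a smooth projective variety of dimension $n\leq p$ which lifts to
$W_2(k)$. Deligne, Illusie and Raynaud proved in
\cite[corollaire 2.8]{di} that the Kodaira--Akizuki--Nakano theorem
holds for its ample line bundles, and that for $n=2$ it holds for the
nef and big ones too. The vanishing of $H^j(\omega\otimes L)$, $j>0$,
for $L$ nef and big and $n\geq 3$, has been an open question since then
(see \cite[\S 11]{ev}). It is known when a normal crossing divisor
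$\Delta$, with $L-\eps\Delta$ ample, lifts together with the variety
\cite{ev,ha}. But reduction modulo $p$ can create exceptional
subvarieties which do not exist in characteristic zero, and nothing
provides such a divisor. For threefolds, the vanishing of $H^1(L^{-1})$
under hypotheses on the canonical class is studied in \cite{kt}.

We answer the question positively for two classes of polarized varieties
which lift to $W:=W(k)$. Let $K$ be the fraction field of $W$. Throughout,
$\cX\to\Spec W$ is smooth and projective, with geometrically connected
fibres of dimension $n$, and $\cL$ is a line bundle on $\cX$ whose
restriction $L$ to the special fibre $X_k$ is {\em nef}. For a
subvariety $Z$ of the geometric generic fibre $X_\Kb$, let $\nu(Z)$ be
the numerical dimension of $\cL|_Z$. We put
$$
a(\cL):=\max_{Z\subset X_\Kb}\bigl(2\dim Z-\nu(Z)\bigr)\geq n .
$$
This number depends only on the generic fibre. It equals $n$ if
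$\cL_\Kb$ is ample, or if it is big with augmented base locus of
dimension at most $n/2$. If $\cL_\Kb$ is semi-ample, with contraction
$X_\Kb\to Y$, then $a(\cL)=\dim X_\Kb\times_YX_\Kb$, and $a(\cL)=n$ means
that the contraction is semi-small.\smallskip

\nit{\sl Theorem}\quad
{\it
If $p\geq n+2$, then $H^j(X_k,\Omega^i\otimes L)=0$ for $i+j>a(\cL)$.
In particular, the Kawamata--Viehweg and the Akizuki--Nakano vanishing
theorems hold for every nef line bundle which has an ample lifting.
}\smallskip

\nit Thus the exceptional locus of $L$ in characteristic $p$ plays no
role, and $L$ need not be semi-ample. For semi-ample bundles on complex
varieties, bounds of this shape go back to Sommese and Esnault--Viehweg
(see \cite{ev,dcm}).

On a threefold the theorem leaves open only the group
$H^1(\omega\otimes L)$, in the presence of divisors on which $\cL$ is
numerically trivial. We deal with these by a counting argument.\smallskip

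\nit{\sl Theorem}\quad
{\it
If $n=3$, $p\geq 7$, and $\cL_\Kb$ is semi-ample and big, then
$H^j(X_k,\omega\otimes L)=0$ for all $j>0$.
}\smallskip

Our application concerns the invariance of plurigenera. Siu's theorem
\cite{si} fails in mixed characteristic: there are counterexamples for
elliptic surfaces \cite{ku}, for the geometric genus of surfaces of
general type \cite{su}, and for all sufficiently divisible plurigenera
of pairs \cite{br}. Families of threefolds are treated in \cite{bbs} by
means of the minimal model program, which gives access to sufficiently
divisible plurigenera. We obtain each plurigenus from the second one on,
with a hypothesis on the generic fibre only.\smallskip

\nit{\sl Theorem}\quad
{\it
Assume that $p\geq n+2$, and that $X_\Kb$ is either canonically
polarized, or a minimal threefold of general type. Then
$$
h^0\bigl(X_k,\omega^{\otimes m}\bigr)
=h^0\bigl(X_K,\omega^{\otimes m}\bigr),\quad\forall\,m\geq 2 .
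$$
}

The proofs use the cohomology of the sheaf $\cO^+/p$ on the generic
fibre. The idea of deducing Kodaira type statements from this sheaf is
not ours. We know it from the work of Bhatt \cite{bh}, based on his work
with Lurie, where it gives vanishing up to finite covers for semi-ample
and big line bundles. The way back to $X_k$, at the cost of a power of
$\zeta_p-1$, is provided by \cite{bms}. What we add is the treatment of
nef bundles: in section \ref{sct:almost} we cut $X_\Kb$ into locally
closed pieces, and make $\cL$ ample on each of them by subtracting an
arbitrarily small multiple of its boundary. Neither the pieces nor
their boundaries need have good reduction.

We do not settle the question of Deligne and Illusie in full generality.
We need a lifting to $W$, rather than to $W_2(k)$, of both the variety
and the line bundle, and we lose the dimensions $p-1$ and $p$. If
$a(\cL)>n$, the groups $H^j(\omega\otimes L)$ with $0<j\leq a(\cL)-n$
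are treated only for threefolds, under the hypothesis above.


\section{Almost vanishing for nef line bundles}\label{sct:almost}

Let $C$ be the completion of $\Kb$, $\cO_C$ its ring of integers, and
$\fm\subset\cO_C$ the maximal ideal. For a rational number $c\geq 0$,
we write $p^c$ for an element of $\cO_C$ of valuation $c$, where $p$ has
valuation one. A module is {\em almost zero} if it is killed by $\fm$,
and a map is an {\em almost isomorphism} if its kernel and cokernel are
almost zero. We write $\approx$ for modules linked by almost
isomorphisms.

By a {\em model} we mean a flat projective scheme $\cV$ over the ring of
integers of a finite extension of $K$ in $\Kb$. This extension is
enlarged whenever necessary. We put $V:=\cV_\Kb$ and
$\cV_0:=\cV\otimes\cO_C/p$, and denote by $V^\an$ the adic space over $C$
associated with $V$. All sheaves on $V^\an$ are \'etale sheaves. There is
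a specialization morphism of ringed sites
$$
\spe:(V^\an,\cO^+/p)\longrightarrow(\cV_0,\cO_{\cV_0}).
$$
The stalk of $\cO^+/p$ at a geometric point $\Spa(C',C'^+)$ is $C'^+/p$,
where $C'^+$ is a valuation ring of the algebraically closed field $C'$.
A line bundle $\cM$ on $\cV$ pulls back to an invertible $\cO^+$-module
$\cM^+$ on $V^\an$, compatibly with morphisms of models.

Fix a line bundle $\cL$ on $\cV$. For a locally closed subset
$S\subset V$ and a sheaf $\cF$ on $S^\an$, or on $V^\an$, let $\cF_S$
denote the extension by zero from $S^\an$. We define
$$
\Hc^t(S):=H^t\bigl(V^\an,(\cL^+/p)_S\bigr).
$$
If $S'\subset S$ is closed, there is an exact sequence
\begin{equation}\label{eq:les}
\dots\to\Hc^t(S\setminus S')\to\Hc^t(S)\to\Hc^t(S')
\to\Hc^{t+1}(S\setminus S')\to\dots
\end{equation}
Moreover, let $\varphi:\cV'\to\cV$ be a morphism of models which induces
an isomorphism $\varphi^{-1}(S)\to S$ of reduced schemes. With the line
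bundle $\varphi^*\cL$ on $\cV'$ we have
\begin{equation}\label{eq:inv}
\Hc^t\bigl(\varphi^{-1}(S)\bigr)\cong\Hc^t(S).
\end{equation}
Indeed, the stalks of $\rR\varphi_*$ are computed on the fibres over the
geometric points \cite[2.6.1]{hu}. The image of a geometric point lies
either in $S^\an$ or in its complement, so that
$\rR\varphi_*(\cL^+/p)_{\varphi^{-1}(S)}=(\cL^+/p)_S$.

We will use the following result, which is the case of the sheaf
$(\bF_p)_U$ in Zavyalov's theorem on nearby cycles \cite[\S 1.2]{za}.

\begin{theorem}\label{thm:za}
Let $\cV$ be a model with $\dim V=e$, and $U\subset V$ an open subset.
The sheaves $\rR^i\spe_*(\cO^+/p)_U$ on $\cV_0$ are quasi-coherent and
almost coherent, and they are almost zero for $i>e$.
\end{theorem}

Two properties of quasi-coherent, almost coherent sheaves on $\cV_0$
are needed, both from \cite{za}. They form an abelian category which
contains the vector bundles. On an affine open set, for each $\eps>0$,
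such a sheaf has a finitely generated subsheaf with quotient killed by
$p^\eps$.

\begin{lemma}\label{lm:serre}
Let $\cV$ be a model with $\dim V=e$, $\pi:\cV\to\bP^r$ a morphism, $\cM$
a $\pi$-ample line bundle, and $U\subset V$ an open subset. For $t>e+r$
and $\eps>0$, the module
$H^t\bigl(V^\an,((\cM^{N})^+/p)_U\bigr)$
is killed by $p^\eps$ for all $N\gg0$.
\end{lemma}

\begin{proof}
By theorem \ref{thm:za} and the Leray spectral sequence for $\spe$, it is
enough to prove the following. If $\cF$ is quasi-coherent and almost
coherent, $b>r$ and $\eps>0$, then $H^b(\cV_0,\cF\otimes\cM^N)$ is killed
by $p^\eps$ for $N\gg0$.

We argue by descending induction on $b$, the claim being trivial for
large $b$. Let $\cA$ be ample on $\cV$. There is a finite sum
$\mathcal E$ of powers of $\cA^{-1}$ and a map $\mathcal E\to\cF$ whose
cokernel is killed by $p^{\eps/2}$. Its kernel $\cF'$ is almost coherent.
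Relative Serre vanishing on the noetherian scheme $\cV/p$, followed by
flat base change to $\cO_C/p$, gives
$H^b(\cV_0,\mathcal E\otimes\cM^N)=0$ for $N\gg0$, because $b>r$. Hence
$H^b\bigl((\mathcal E/\cF')\otimes\cM^N\bigr)$ injects into
$H^{b+1}(\cF'\otimes\cM^N)$, which is killed by $p^{\eps/2}$ for
$N\gg0$. The claim follows.
\end{proof}

The next lemma is the only place where the nefness on the special fibre
is essential. Notice that it implies nefness on $V$: if $\cA$ is ample,
then $\cL^q\otimes\cA$ is ample on the special fibre, hence on $\cV$,
for all $q\geq0$.

\begin{lemma}\label{lm:key}
Let $\cV$ be a model with $\dim V=e$, and $\pi:\cV\to\bP^r$ a morphism.
Let $\cL$ be nef on the special fibre and $\cA$ ample. Consider an
integer $m\geq1$, a section $g$ on $\cV$ of
$$
\cG:=\bigl(\cL\otimes\pi^*\cO(1)\bigr)^m\otimes\cA^{-1},
$$
and $U:=V\setminus\{g=0\}$. Then $\Hc^t(U)$ is almost zero for $t>e+r$.
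\end{lemma}

\begin{proof}
Let $q\geq m$ be a power of $p$. The line bundle
$$
\cM_q:=\cL^q\otimes\cG^{-1}=\cL^{q-m}\otimes\cA\otimes\pi^*\cO(-m)
$$
is $\pi$-ample. On $U^\an$ we define $\cF_q\subset\cL^+$ to be the
subsheaf of the sections $s$ such that $|s|^q\leq|g|$. The absolute
values are taken in local trivializations of $\cL$ and $\cG$ on $\cV$.
Since $g$ does not vanish on $U$, and $C$ has characteristic zero,
$g$ has \'etale locally a $q$-th root $h\in\cO^+$, and there
$\cF_q=h\cdot\cL^+$. Thus $\cF_q$ is an invertible $\cO^+$-module.

We claim that $H^t\bigl(V^\an,(\cF_q/p)_U\bigr)$ is almost zero. Fix
$\eps>0$. Choose a power $N$ of $p$ for which the conclusion of lemma
\ref{lm:serre} holds for $\cM_q$, and put $Q:=qN$. The rule
$s\mapsto s^Q/g^N$ defines a map of sheaves of abelian groups
\begin{equation}\label{eq:frob}
\cF_q/p^{1/Q}\longrightarrow(\cM_q^N)^+/p\quad\text{on }U^\an ,
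\end{equation}
which turns the multiplication by $x\in\cO_C$ into the multiplication by
$x^Q$. On a stalk, in suitable bases, it is the $Q$-th power map
$C'^+/p^{1/Q}\to C'^+/p$. This is bijective, so \eqref{eq:frob} is an
isomorphism. It follows that $H^t\bigl(V^\an,(\cF_q/p^{1/Q})_U\bigr)$ is
killed by $p^{\eps/Q}$. The sheaf $\cF_q/p$ has a filtration with $Q$
graded pieces, each isomorphic to $\cF_q/p^{1/Q}$. Hence
$H^t\bigl(V^\an,(\cF_q/p)_U\bigr)$ is killed by $p^\eps$, which proves
the claim.

The subsheaves $\cF_q$ increase with $q$; let $\cF_\infty$ be their
union. At a point $x\in U^\an$ we have $g(x)\neq0$, so that
$|p|^c\leq|g(x)|$ for some $c$. Then $p^{c/q}\cL^+\subset\cF_q$ at $x$,
for every $q$. Therefore $\fm\cL^+\subset\cF_\infty\subset\cL^+$, and
$\cF_\infty/p\to\cL^+/p$ is an almost isomorphism on $U^\an$. Extension
by zero commutes with filtered colimits. So does the cohomology of the
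quasi-compact and separated space $V^\an$. We obtain
$$
\Hc^t(U)\approx\varinjlim_qH^t\bigl(V^\an,(\cF_q/p)_U\bigr)\approx0 .
\qedhere
$$
\end{proof}

\begin{proposition}\label{prop:almost}
Let $\cV$ be a model, $\cL$ a line bundle which is nef on the special
fibre, and $S\subset V$ a locally closed subset. Assume that
$$
t>2\dim Z-\nu(Z)
$$
whenever $Z$ is the closure of an irreducible, locally closed subset of
$S$. Then $\Hc^t(S)$ is almost zero. This applies in particular if
$t>2\dim S$.
\end{proposition}

\begin{proof}
We use noetherian induction on $S$. Let $Z$ be the closure of an
irreducible component of $S$, and $Z^\circ\subset Z$ a dense open subset
which is contained and open in $S$. By \eqref{eq:les}, it is enough to
find a non-empty open $U\subset Z^\circ$ with $\Hc^t(U)\approx0$.

Put $e:=\dim Z$ and $r:=e-\nu(Z)$. General sections $x_0,\dots,x_r$ of a
very ample line bundle $H$ define a dominant rational map
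$Z\dashrightarrow\bP^r$, whose base locus $B$ has dimension at most
$e-r-1$. Let $Z'\subset V\times\bP^r$ be the closure of its graph, and
$\mathcal Z'$ the closure of $Z'$ in $\cV\times\bP^r$. This is a model,
with a projection $\pi:\mathcal Z'\to\bP^r$, and the pull-back of $\cL$
is nef on its special fibre. A general fibre of $Z'\to\bP^r$ pushes
forward to a cycle of class $H^r\cdot Z$. Since $\cL$ and
$\pi^*\cO(1)$ are nef on $Z'$,
$$
\bigl(\cL\otimes\pi^*\cO(1)\bigr)^e\cdot Z'
\;\geq\;\cL^{\nu(Z)}\cdot H^r\cdot Z\;>\;0 .
$$
So $\cL\otimes\pi^*\cO(1)$ is big on $Z'$.

Let $\cA$ be ample on $\mathcal Z'$. By Kodaira's lemma, for some $m$
there is a non-zero section $g$ of
$(\cL\otimes\pi^*\cO(1))^m\otimes\cA^{-1}$ on $Z'$ which vanishes on the
preimage of $B\cup(Z\setminus Z^\circ)$. After multiplication by a power
of $p$, it extends to $\mathcal Z'$. The open set $Z'\setminus\{g=0\}$
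is the full preimage of an open set $U\subset Z^\circ$, onto which it
maps isomorphically. As $e+r=2\dim Z-\nu(Z)<t$, lemma \ref{lm:key} and
\eqref{eq:inv} give $\Hc^t(U)\approx0$.
\end{proof}


\section{The passage to the Hodge cohomology}\label{sct:hodge}

We return to the smooth scheme $\cX\to\Spec W$, and write $X:=X_\Kb$.
Our aim is to bound the numbers
$$
h^t(L):=\sum_{i+j=t}\dim_kH^j(X_k,\Omega^i\otimes L)
$$
in terms of $\Hc^t(X)$. For an $\cO_C$-module $M$ and $c\geq0$, let
$\rho_c(M)\leq\infty$ be the least $s$ with the following property: for
all rational $c'>c$, each finitely generated submodule of $p^{c'}M$ can
be generated by $s$ elements.

Over a valuation ring, a finitely generated submodule of a module with
$s$ generators has again $s$ generators. It follows that $\rho_c$ does
not increase on passing to subquotients, is subadditive on direct sums,
and is invariant under almost isomorphisms. For $b>0$ we have
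\begin{equation}\label{eq:rho}
\rho_c\bigl((\cO_C/p^b)^{\oplus s}\bigr)=
\begin{cases}s&\text{if }c<b,\\0&\text{if }c\geq b.\end{cases}
\end{equation}

\begin{proposition}\label{prop:bound}
If $c\geq0$ and $c+\frac{n}{p-1}<1$, then
$h^t(L)\leq\rho_c\bigl(\Hc^t(X)\bigr)$ for all $t$.
\end{proposition}

\begin{proof}
Let $\fX$ be the $p$-adic completion of $\cX\otimes_W\cO_C$, and
$\theta:=\zeta_p-1$, which has valuation $1/(p-1)$. We denote by
$\rR\spe_*\hat\cO^+$ the direct image on $\fX$ of the completed integral
structure sheaf of the pro-\'etale site of $X^\an$. Its reduction modulo
$p$ is $\rR\spe_*(\cO^+/p)$, by \cite[corollary 3.17]{sc}. Its cohomology
sheaves in degrees larger than $n$ are almost zero, by almost purity
(see \cite[\S 8]{bms}). Consider
$$
\widetilde\Omega:=L\eta_\theta\,\rR\spe_*\hat\cO^+ .
$$
We recall from \cite[proposition 6.7, theorem 8.3 and proposition
8.15]{bms} that $\widetilde\Omega$ is an algebra in the derived category
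of $\cO_\fX$-modules, that its cohomology is the exterior algebra
$\Omega^\bullet_{\fX/\cO_C}$, and that
$\tau^{\leq1}\widetilde\Omega\cong\widehat{\mathbb L}_{\fX/\bZ_p}[-1]$.
Here we have trivialized the Breuil--Kisin twists, which are free
$\cO_C$-modules of rank one.

First we decompose $\widetilde\Omega$. The completed cotangent complex of
$W$ over $\bZ_p$ vanishes. Hence the pull-back of $\Omega^1_{\cX/W}$
maps to $\widehat{\mathbb L}_{\fX/\bZ_p}$, and splits its projection to
$\Omega^1_{\fX/\cO_C}$. This gives a map
$\Omega^1[-1]\to\widetilde\Omega$, which is an isomorphism on
$\mathcal H^1$. Since $n<p$, we can antisymmetrize its tensor powers and
multiply, as in \cite{di}. The result is an isomorphism
$\bigoplus_i\Omega^i[-i]\cong\widetilde\Omega$. As
$\fX\otimes\cO_C/p=X_k\otimes_k\cO_C/p$, we find that
$$
M:=H^t\bigl(\fX,\widetilde\Omega\otimes^{\mathbb L}\cL/p\bigr)
\cong(\cO_C/p)^{\oplus h^t(L)} .
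$$

Now put $\cR:=\tau^{\leq n}\rR\spe_*\hat\cO^+$. The functor $L\eta_\theta$
commutes with truncations, so $\widetilde\Omega=L\eta_\theta\cR$. Since
$\mathcal H^0(\cR)$ is torsion free, $\cR$ is represented by a complex
$E$ of $\theta$-torsion free sheaves placed in degrees $0,\dots,n$. The
inclusions $\theta^nE\subset\eta_\theta E\subset E$ give maps
$\widetilde\Omega\to\cR\to\widetilde\Omega$ whose composition is the
multiplication by $\theta^n$ (this is \cite[lemma 6.9]{bms}). Therefore
$\theta^nM$ is a subquotient of
$$
H^t\bigl(\fX,\cR\otimes^{\mathbb L}\cL/p\bigr)\approx\Hc^t(X).
$$
But $\theta^nM\cong(\cO_C/p^b)^{\oplus h^t(L)}$, with
$b=1-\frac n{p-1}>c$, and we conclude by \eqref{eq:rho}.
\end{proof}

\begin{theorem}\label{thm:main}
Assume that $p\geq n+2$ and that $L$ is nef. Then
$$
H^j(X_k,\Omega^i\otimes L)=0\ \text{ for }i+j>a(\cL),\qquad
H^j(X_k,\Omega^i\otimes L^{-1})=0\ \text{ for }i+j<2n-a(\cL).
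$$
\end{theorem}

\begin{proof}
For $t>a(\cL)$, proposition \ref{prop:almost} says that $\Hc^t(X)$ is
almost zero. Proposition \ref{prop:bound}, with $c=0$, gives $h^t(L)=0$.
The second statement is Serre dual to the first.
\end{proof}


\section{The case of threefolds}\label{sct:three}

In this section $n=3$, the bundle $L$ is nef, and $\cL_\Kb$ is semi-ample
and big. Let $\varphi:X\to Y$ be the birational contraction which it
defines, and $Z_1,\dots,Z_u\subset X$ the prime divisors contracted to
points. These are the only subvarieties with $2\dim Z-\nu(Z)>3$, and
for them this number is $4$.

We choose resolutions $\tilde Z_i\to Z_i$. The pull-back of $\cL$ to
$\tilde Z_i$ is a torsion line bundle, and we denote its order by $d_i$.
Finally, we put
$$
s:=\#\{i\mid d_i=1\}.
$$

\begin{theorem}\label{thm:three}
Assume either that $p\geq7$, or that $p\geq5$ and $\cL_\Kb$ is the
pull-back of a line bundle on $Y$. Then $H^j(X_k,\omega\otimes L)=0$ for
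all $j>0$.
\end{theorem}

We will prove that $h^4(L)\leq s$, and that $H^2(X_k,\Omega^2\otimes L)$
alone has dimension at least $s$. This leaves no room for
$H^1(X_k,\omega\otimes L)$. The upper bound rests on the following
computation, in which $\tilde Z_i$ is endowed with a normal model mapping
to $\cX$.

\begin{lemma}\label{lm:top}
$\Hc^4(\tilde Z_i)\approx\cO_C/(p,1-\zeta)$, where $\zeta$ is a
primitive root of unity of order $d_i$.
\end{lemma}

\begin{proof}
We drop the index $i$. Let $\sigma$ be a trivializing section of $\cL^d$
on $\tilde Z$. Its divisor $D$ on the normal model is vertical, and nef
on the special fibre $F$. We claim that $D$ is a rational multiple of
$F$. Choose $\lambda\in\bQ$ such that $D':=\lambda F-D$ is effective and
does not contain all the components of $F$. If $D'\neq0$, then, $F$ being
connected, some curve in $F$ meets $D'$ without lying in it. On this
curve $D$ has negative degree, which is a contradiction.

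So $|\sigma|$ is constant on $\tilde Z^\an$. After multiplying $\sigma$
by a constant, we may assume that it generates $(\cL^d)^+$. The $d$-th
roots of $\sigma$ form a connected \'etale $\mu_d$-cover
$\psi:Z'\to\tilde Z$, and the tautological root $\tau$ generates
$\psi^*\cL^+$. Let $\gamma$ be a generator of the covering group. For a
suitable primitive $d$-th root of unity $\zeta$, we have an exact
sequence
$$
\psi_*(\cO^+/p)\xrightarrow{\ \gamma-\zeta\ }\psi_*(\cO^+/p)
\xrightarrow{\ h\mapsto{\rm Tr}(h\tau)\ }\cL^+/p\longrightarrow0,
$$
as one checks after splitting the cover. The \'etale cohomological
dimension of $\tilde Z^\an$ for torsion sheaves is at most four
\cite[2.8.3]{hu}, so $H^4$ is right exact. The primitive comparison
theorem \cite[theorem 5.1]{sc} gives an equivariant almost isomorphism
$$
H^4(Z',\bF_p)\otimes\cO_C/p\longrightarrow H^4(Z'^{\an},\cO^+/p).
$$
Since $Z'$ is a connected, smooth, projective surface, the left hand side
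is $\cO_C/p$, with trivial action of $\gamma$. The lemma follows.
\end{proof}

The lower bound is a statement in characteristic zero.

\begin{lemma}\label{lm:lower}
$\dim_\Kb H^1(X,\Omega^1\otimes\cL^{-1})\geq s$.
\end{lemma}

\begin{proof}
Write $\cL_\Kb^m=\varphi^*A$, and choose an open set $Y^\circ\subset Y$
which contains the points $\varphi(Z_i)$ and on which $A$ is trivial. On
$X^\circ:=\varphi^{-1}(Y^\circ)$, a trivialization of $\cL^m$ defines an
\'etale $\mu_m$-cover $\psi:X'\to X^\circ$. The sheaf
$\Omega^1\otimes\cL^{-1}$ is the eigensheaf of $\psi_*\Omega^1_{X'}$
for some character $\chi$ of $\mu_m$. Put $Z:=\bigcup_iZ_i$.

If $d_i=1$, the cover splits over $\tilde Z_i$. Then $\psi^{-1}(Z_i)$ has
$m$ irreducible components, which are permuted simply transitively. Pick
one of them, $D_i$, and let
${\rm cl}(D_i)\in H^1_{\psi^{-1}Z}(X',\Omega^1)$ be its cycle class. The
element
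$$
\gamma_i:=\sum_{\xi\in\mu_m}\chi(\xi)^{-1}\,\xi^*{\rm cl}(D_i)
$$
lies in the $\chi$-eigenspace, which equals
$H^1_Z(X,\Omega^1\otimes\cL^{-1})$ by excision. We claim that the images
of these $s$ elements in $H^1(X,\Omega^1\otimes\cL^{-1})$ are linearly
independent.

A non-trivial relation among them restricts to a non-trivial relation
$\sum_Da_Dc_1(D)=0$ in $H^1(X',\Omega^1)$, where $D$ runs over the
components of $\psi^{-1}Z$ and $a_D\in\Kb$. Let $\Sigma\subset X$ be a
general very ample divisor, and $\Sigma':=\psi^{-1}(\Sigma\cap X^\circ)$.
The curves $D\cap\Sigma'$ are complete, and no two of them have a common
component. They are contracted by the proper morphism
$\Sigma'\to Y^\circ$, which is generically finite onto its image. Hence
their intersection matrix on the smooth surface $\Sigma'$ is negative
definite \cite[lemma 3.40]{km}. Taking the degree of the relation on each
of these curves, we get $a_D=0$ for all $D$, a contradiction.
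\end{proof}

\begin{proof}[Proof of theorem \ref{thm:three}]
Since $a(\cL)\leq4$, theorem \ref{thm:main} settles the case $j\geq2$.

Put $Z:=\bigcup_iZ_i$. By proposition \ref{prop:almost},
$\Hc^4(X\setminus Z)$ is almost zero. So the kernel of
$\Hc^4(X)\to\Hc^4(Z)$ is almost zero too. Choose dense open subsets
$U_i\subset Z_i$ which are open in $Z$, pairwise disjoint, and over which
the resolutions are isomorphisms. Their complements, in $Z$ and in the
$\tilde Z_i$, have dimension at most one. The groups $\Hc^3$ and $\Hc^4$
of these complements are almost zero, again by proposition
\ref{prop:almost}. Now \eqref{eq:les}, \eqref{eq:inv} and lemma
\ref{lm:top} yield
$$
\Hc^4(Z)\approx\bigoplus_i\Hc^4(U_i)\approx\bigoplus_i\Hc^4(\tilde Z_i)
\approx\bigoplus_i\cO_C/(p,1-\zeta_{d_i}).
$$
For $d_i>1$, the valuation of $1-\zeta_{d_i}$ is at most $1/(p-1)$.

We take $c=1/(p-1)$ if $p\geq7$. In the other case all the $d_i$ are
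equal to one, and we take $c=0$. In both cases $c+3/(p-1)<1$ and
$\rho_c\bigl(\Hc^4(X)\bigr)\leq s$. Proposition \ref{prop:bound} gives
$$
h^1(X_k,\omega\otimes L)+h^2(X_k,\Omega^2\otimes L)\leq h^4(L)\leq s .
$$
On the other hand, by Serre duality, semi-continuity and lemma
\ref{lm:lower},
$$
h^2(X_k,\Omega^2\otimes L)=h^1(X_k,\Omega^1\otimes L^{-1})\geq s .
$$
Hence $H^1(X_k,\omega\otimes L)=0$.
\end{proof}

\begin{remark}
Let $\cX$ be the blow-up of $\bP^3_W$ along a section, and $\cL$ the
pull-back of $\cO(1)$. Then $a(\cL)=4$ and $s=1$, so that
$H^2(X_k,\Omega^2\otimes L)\neq0$. Thus the range of theorem
\ref{thm:main} cannot be enlarged in general.
\end{remark}

In low degrees the restrictions on the dimension can be removed.

\begin{corollary}
Let $n$ be arbitrary, and $L$ nef.

\nit{\rm (i)} If $\cL_\Kb$ is ample, then $H^j(X_k,L^{-1})=0$ for
$j<\min(n,p-2)$.

\nit{\rm (ii)} If $\cL_\Kb$ is semi-ample and big, $n\geq3$ and
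$p\geq7$, then $H^j(X_k,L^{-1})=0$ for $j\leq2$.
\end{corollary}

\begin{proof}
Let $n\geq2$, and let $H$ be a sufficiently ample line bundle on $\cX$.
A smooth member $D_k$ of $|H_k|$ lifts to a divisor which is smooth over
$W$, and the hypotheses on $\cL$ pass to this divisor. By Serre duality
and Serre vanishing, $H^j(X_k,L^{-1})\to H^j(D_k,L^{-1})$ is injective for
$j<n$. Repeating this, we reduce (i) to the case $n\leq p-2$ and (ii) to
the case $n=3$. These are covered by theorems \ref{thm:main} and
\ref{thm:three}.
\end{proof}


\section{The canonical bundle and the invariance of plurigenera}
\label{sct:pluri}

In order to apply our results to powers of the canonical bundle, we must
know that it is nef on the special fibre. For families of complex
manifolds this is a theorem of Wi\'sniewski \cite{wi}. We follow his idea
of playing the dimension of a family of rational curves against the hard
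Lefschetz theorem, in a form which needs no contraction morphism.

\begin{proposition}\label{prop:nef}
If the canonical bundle of $X_\Kb$ is nef, then so is that of $X_k$.
\end{proposition}

\begin{proof}
Assume the contrary, and fix an ample line bundle $H$ on $\cX$. By Mori's
cone theorem \cite[III.1.2]{ko}, $X_k$ has an extremal ray which is
negative for the canonical class $K_\cX$ and contains a rational curve.
Let $\Gamma$ be a rational curve of minimal $H$-degree in this ray. Choose
positive integers $\alpha,\beta$ such that $D:=\alpha K_\cX+\beta H$
satisfies $D\cdot\Gamma=0$. Then $D$ is ample on $X_\Kb$.

At the normalization of $\Gamma$, the scheme $\Hom_W(\bP^1,\cX)$ has
dimension at least $-K_\cX\cdot\Gamma+n+1\geq n+2$, by
\cite[II.1.7]{ko}. No component through this point dominates $\Spec W$,
since $X_\Kb$ contains no $K_\cX$-negative curve. We obtain an irreducible
family of rational curves on $X_k$ (see \cite[II.2]{ko}), that is a
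$\bP^1$-fibration $u:U\to V$ with $\dim V\geq n-1$ and an evaluation
map $\ev:U\to X_k$. By the choice of $\Gamma$, the members of the family
cannot degenerate to reducible or multiple cycles, so $V$ is proper.

Let $Z:=\ev(U)$, and let $c$ be its codimension in $X_k$. For $x\in Z$,
the curves through $x$ form a family of dimension at least
$\dim U-\dim Z\geq c$. By bend and break \cite[II.5]{ko}, only finitely
many of them pass through any other point. Hence their union
$Z_x\subset Z$ has dimension at least $c+1$. Let $T\subset Z$ be the
intersection with $c+1$ general very ample divisors. It has dimension
$n-2c-1\geq0$, and it meets every $Z_x$.

Consider
$$
P:=\{(y,y')\in U\times_VU\mid\ev(y)\in T\},
$$
with its two evaluation maps $e_1:P\to T$ and $e_2:P\to Z$. The second
one is proper and surjective. As $\ev^*D$ has degree zero on the fibres
of $u$, it is a pull-back from $V$, and therefore $e_1^*D\cong e_2^*D$.
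Fix a prime $\ell\neq p$. The class $c_1(D)^{n-2c}$ vanishes in the
$\ell$-adic cohomology of $T$, for dimension reasons, so
$e_2^*c_1(D)^{n-2c}=0$. Applying the projection formula to a subvariety
of $P$ which is generically finite over $Z$, we get
$$
c_1(D)^{n-2c}\cup[Z]=0\quad\text{in }H^{2n-2c}(X_k,\bQ_\ell).
$$
However, $[Z]\in H^{2c}(X_k,\bQ_\ell)$ is not zero, and the rings
$H^*(X_k,\bQ_\ell)$ and $H^*(X_\Kb,\bQ_\ell)$ are isomorphic by smooth
and proper base change. This contradicts the hard Lefschetz theorem for
the ample class $D$ on $X_\Kb$.
\end{proof}

\begin{theorem}\label{thm:pluri}
Assume that $p\geq n+2$ and that the canonical bundle of $X_\Kb$ is nef
and big. Assume moreover that $n\leq3$, or that the morphism from $X_\Kb$
to its canonical model is semi-small, as is the case when the canonical
bundle is ample. Then, for every $m\geq2$:

\nit{\rm (i)} $H^j(X_k,\omega^{\otimes m})=0$ for all $j>0$;

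\nit{\rm (ii)} every section of $\omega_{X_k}^{\otimes m}$ extends to
$\cX$, and
$h^0(X_k,\omega^{\otimes m})=h^0(X_K,\omega^{\otimes m})$.
\end{theorem}

\begin{proof}
Put $\cL:=\omega_{\cX/W}^{\otimes(m-1)}$. It is nef on $X_k$, by
proposition \ref{prop:nef}. By the base point free theorem
\cite[theorem 3.3]{km}, $\cL_\Kb$ is the pull-back of an ample line
bundle on the canonical model. If the morphism to this model is
semi-small, which is automatic for $n\leq2$, then $a(\cL)=n$, and (i)
follows from theorem \ref{thm:main} with $i=n$. If $n=3$, then $p\geq5$,
and (i) follows from theorem \ref{thm:three}.

By cohomology and base change, (i) implies that
$H^0(\cX,\omega_{\cX/W}^{\otimes m})$ is a free $W$-module whose
reduction modulo $p$ is $H^0(X_k,\omega^{\otimes m})$. This is (ii).
\end{proof}


\end{document}
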